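# Manifolds homotopy equivalent to $P^n\#\cdots\#P^n$, and unique prime decomposition in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brookman, Davis and Khan classified the closed manifolds homotopy equivalent to a connected sum of two real projective $n$-spaces. For $n\ge5$ we give the classification for any number of summands. More generally, we classify all closed $n$-manifolds with $(n-2)$-connected universal cover in terms of those with freely indecomposable fundamental group. The one further invariant is a UNil-valued function on infinite dihedral subgroups. We deduce that oriented manifolds of this class have unique prime decompositions, although Kneser's conjecture fails for them.

## 1. Introduction

Unless stated otherwise, manifolds are closed, connected and topological, of dimension $n\ge5$. We write $\mathcal S(M)$ for the simple structure set. Let $\mathcal C_n$ be the class of $n$-manifolds with $(n-2)$-connected universal cover. It contains all spherical space forms and all aspherical manifolds. In dimension three the same condition holds for every manifold.

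### Known results

López de Medrano, Wall and Kirby–Siebenmann classified the manifolds homotopy equivalent to $P^n$. Cappell [C1] found manifolds homotopy equivalent to $P^{4m+1}\#P^{4m+1}$ that are not nontrivial connected sums. The relevant UNil groups were computed in [CR], [CD] and [BR]. Brookman, Davis and Khan [BDK] computed the switch involution on these groups and classified the manifolds homotopy equivalent to $P^n\#P^n$. See also Jahren–Kwasik [JK1], [JK2].

For more summands, structure sets can be computed by Cappell's theory [C2], [C3]. Sums of UNil groups over dihedral subgroups occur in the $L$-theory of hyperbolic groups [LR] and in the classification of involutions on tori [CDK]. A homeomorphism classification also requires the action of the self-equivalences, which form an infinite group once there are three projective summands. To my knowledge, no classification for three or more summands has appeared.

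Bleile, Bokor and Hillman [BBH] proved the analogue of Kneser's conjecture for *Poincaré complexes* with $(n-2)$-connected universal cover. By Cappell's examples it is false for manifolds in $\mathcal C_n$. Among all oriented $n$-manifolds, unique prime decomposition fails for every $n\ge4$ [B+].

### New results

Put $\epsilon=(-1)^{n+1}$ and $W_k=\langle a_1,\dots,a_k\mid a_i^2=1\rangle$, and define $w:W_k\to\{\pm1\}$ by $w(a_i)=\epsilon$. Write $n=4m+l$ with $0<l\le4$. As recalled in [BDK, Theorem 4], $\mathcal S(P^n)$ is identified with

$$I_n=\mathbb Z_2^{\,2m+\lfloor l/4\rfloor}\oplus\begin{cases}\mathbb Z&l=3,\\0&l\ne3,\end{cases}$$

and composition with a reflection acts by $-1$.

Let $E_n=\mathrm{UNil}_{n+1}(\mathbb Z;\mathbb Z^\epsilon,\mathbb Z^\epsilon)$. By [CD] and [BDK, Theorem 1], this group and its switch involution are as follows.

| $n \bmod 4$ | $E_n$ | $\mathrm{sw}$ |
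|---|---|---|
| $0$ | $\big(t\mathbb Z_4[t]/\{2p(t^2)-2p(t)\}\big)\times t\mathbb Z_2[t]$ | $(p,q)\mapsto(p,\ q+p \bmod 2)$ |
| $1$ | $t\mathbb Z_2[t]/\{f^2-f\}$ | identity |
| $2,3$ | $0$ | identity |

Let $\Omega_k$ be the set of ordered pairs of involutions that generate a maximal infinite dihedral subgroup of $W_k$. Let $U_{n,k}$ be the group of functions $u:\Omega_k\to E_n$ that vanish outside finitely many conjugacy classes of pairs and satisfy

$$u(b,a)=\mathrm{sw}\,u(a,b),\qquad u(gag^{-1},gbg^{-1})=w(g)\,u(a,b).\tag{1}$$

An automorphism $\alpha$ of $W_k$ sends $u$ to $u\circ\alpha^{-1}$. It permutes the coordinates of $I_n^k$ as it permutes the conjugacy classes of the $a_i$. Let $-1$ act by negation on both groups.

**Theorem A.** *For $n\ge5$ and $k\ge1$, the homeomorphism classes of manifolds homotopy equivalent to $\#_kP^n$ are in bijection with*

$$(I_n^k\times U_{n,k})\big/\big(\mathrm{Aut}(W_k)\times\{\pm1\}\big).$$

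*For odd $n$, omitting $\{\pm1\}$ gives the oriented classification. The manifold corresponding to $(z,u)$ is a connected sum of $k$ homotopy projective spaces if and only if $u=0$.*

This is a special case of **Theorem B**, stated in Section 2, which treats all of $\mathcal C_n$ with no hypothesis on the fundamental group. Theorem B also determines exactly which free product decompositions are realized by connected sums.

Call a manifold *prime* if it is not a sphere and is not a connected sum of two non-spheres. The next result is an analogue of the Kneser–Milnor theorem.

**Theorem C.** *For $n\ge5$, every oriented manifold in $\mathcal C_n$ is a connected sum of primes, which are unique up to order and oriented homeomorphism. Thus the oriented manifolds in $\mathcal C_n$ form a free commutative monoid.*

*For nonorientable manifolds in $\mathcal C_n$, the number of prime summands that are sphere bundles over $S^1$ is unique, and the other prime summands are unique up to order and homeomorphism.*

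**Corollary D.** *Let $n\ge5$ and $n\equiv0,1\pmod4$. For each $k\ge3$ there are infinitely many prime manifolds $X\simeq\#_kP^n$ for which $\mathrm{Homeo}(X)\to\mathrm{Out}(\pi_1X)$ is trivial. Every finite group is the image of this homomorphism for some $k$ and some prime $X\simeq\#_kP^n$.*

For $k=2$ and $4\nmid n$, Theorem A recovers [BDK, Theorem 2]. For $4\mid n$ it corrects that statement, as explained in Section 8. We do not treat $n=4$ with $k\ge3$.

The proof has three parts. Connected sums do not depend on the chosen free product decomposition (Section 3). Homotopy equivalences between corresponding connected sums in $\mathcal C_n$ always split (Section 4). Cappell's splitting obstruction group is a sum over dihedral subgroups (Section 5).

## 2. The general classification

### 2.1 Marked manifolds

Let $G$ be a finitely presented group and $w:G\to\{\pm1\}$ a homomorphism. Subgroups carry the restricted character, which we usually omit from the notation.

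A *marking* of $M\in\mathcal C_n$ consists of an oriented universal cover $\widetilde M$ and an identification of its deck group with $G$, such that each $g$ has degree $w(g)$. A *marked map* is an equivariant degree one map of universal covers. Let $\mathcal M(G)$ be the set of marked manifolds up to marked homeomorphism.

Reversing the orientation of $\widetilde M$ gives $-M$. An isomorphism $\alpha$ of groups with character gives a re-marked manifold $\alpha_*M$. The homeomorphism classes of the underlying manifolds are the orbits of $\mathrm{Aut}(G,w)\times\{\pm1\}$ on $\mathcal M(G)$. If $w=1$, the oriented classes are the orbits of $\mathrm{Aut}(G)$.

Let $c_g$ denote conjugation by $g\in G$. The deck transformation $g$ shows that

$$(c_g)_*M=w(g)M.\tag{2}$$

Every marked map is a homotopy equivalence. Indeed, the reduced homology of $\widetilde M$ lies in degrees $n-1$ and $n$. Poincaré duality identifies it there with $H^1(G;\mathbb ZG)$ and $H^0(G;\mathbb ZG)$, compatibly with marked maps.

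For $2\le j\le n-2$, the group $H_j(\widetilde{M_1\#M_2})$ is a sum of copies of $H_j(\widetilde M_1)$ and $H_j(\widetilde M_2)$. So $\mathcal C_n$ is closed under connected sums and under passage to summands. Choosing discs together with lifts, and gluing compatibly with the orientations of the lifts, defines

$$\#:\mathcal M(A)\times\mathcal M(B)\to\mathcal M(A*B).$$

By the topological disc theorem, this is independent of the choices. It is commutative, associative, and compatible with re-marking and orientation reversal.

The set $\mathcal M(1)$ is a point, by the Poincaré conjecture. So is $\mathcal M(\langle t\rangle)$ for an infinite cyclic group with either character. Indeed, in that case $\widetilde M\simeq S^{n-1}$, so $M$ is homotopy equivalent to the linear $S^{n-1}$-bundle over $S^1$ determined by $w(t)$. That bundle has trivial structure set [JK2, §3.1], and a fibrewise reflection reverses the orientation of its universal cover. We denote this marked manifold by $H_t$.

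Write $L_m(G)=L^s_m(\mathbb ZG,w)$. For $x\in L_{n+1}(G)$, Wall realization [W, §10] gives a structure $x\cdot[\mathrm{id}_M]$. Let $x\cdot M$ be its domain, with the pulled-back marking. Composition with a marked simple homotopy equivalence preserves surgery obstructions. Hence this is an action of $L_{n+1}(G)$ on $\mathcal M(G)$, and $\mathcal S(M)\to\mathcal M(G)$ is equivariant. Re-marking, reversing and summing the realizing normal bordisms gives

$$\begin{gathered}\alpha_*(x\cdot M)=\alpha_*x\cdot\alpha_*M,\qquad -(x\cdot M)=(-x)\cdot(-M),\\ (x_1\cdot M_1)\#(x_2\cdot M_2)=(x_1+x_2)\cdot(M_1\#M_2).\end{gathered}\tag{3}$$

### 2.2 Systems of pieces

By Grushko's theorem,

$$G=G_1*\dots*G_k*\langle t_1\rangle*\dots*\langle t_r\rangle,$$

where the $t_j$ have infinite order and the $G_i$ are nontrivial, freely indecomposable and not infinite cyclic. Call $(G_1,\dots,G_k;t_1,\dots,t_r)$ a *basis*, and call the conjugates of the $G_i$ the *factors* of $G$. By Kurosh's theorem, the factors and the number $r$ do not depend on the basis.

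A *system of pieces* $N$ assigns to each factor $F$ an element $N_F\in\mathcal M(F)$, subject to

$$N_{gFg^{-1}}=w(g)(c_g)_*N_F.\tag{4}$$

Let $\mathcal N(G)$ be the set of these systems. Factors are self-normalizing, so (2) shows that $\mathcal N(G)\cong\prod_i\mathcal M(G_i)$. Put

$$\#N=N_{G_1}\#\cdots\#N_{G_k}\#H_{t_1}\#\cdots\#H_{t_r}\in\mathcal M(G).$$

Lemma 1 will show that this is independent of the basis.

### 2.3 Dihedral functions

Call a subgroup of $G$ *essential* if it is a maximal infinite dihedral subgroup and lies in no factor. Let $\Omega(G)$ be the set of ordered pairs of involutions that generate essential subgroups.

For $(a,b)\in\Omega(G)$, Cappell's homomorphism [C2] and the inclusion of $\langle a,b\rangle$ give

$$\iota_{a,b}:\mathrm{UNil}_m(\mathbb Z;\mathbb Z^{w(a)},\mathbb Z^{w(b)})\to L_m(\langle a\rangle*\langle b\rangle)\to L_m(G).$$

The switch map interchanges the two bimodules and satisfies $\iota_{b,a}\circ\mathrm{sw}=\iota_{a,b}$.

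Let $U_m(G)$ be the group of functions $u$ on $\Omega(G)$, with $u(a,b)$ in the domain of $\iota_{a,b}$, that satisfy (1) and vanish outside finitely many conjugacy classes of pairs. Write $U(G)=U_{n+1}(G)$. The *support* of $u$ is the set of subgroups $\langle a,b\rangle$ with $u(a,b)\ne0$. Define

$$\iota(u)=\sum\iota_{a,b}\,u(a,b)\in L_m(G),$$

where the sum has one term for each orbit of pairs under conjugation and interchange. Since $(c_g)_*$ is multiplication by $w(g)$ on $L_m(G)$ [T], the sum does not depend on the representatives.

**Theorem B.** *Let $n\ge5$.*

1. *The map*
$$\Psi:\mathcal N(G)\times U(G)\to\mathcal M(G),\qquad \Psi(N,u)=\iota(u)\cdot\#N,$$
*is a bijection.*
2. *For every isomorphism $\alpha$ of groups with character, $\alpha_*\Psi(N,u)=\Psi(\alpha_*N,u\circ\alpha^{-1})$. Also $-\Psi(N,u)=\Psi(-N,-u)$.*
3. *Let $G=A*B$. Then $\Psi(N,u)=M_1\#M_2$ for some $M_1\in\mathcal M(A)$ and $M_2\in\mathcal M(B)$ if and only if every subgroup in the support of $u$ is conjugate into $A$ or $B$. In that case $M_1=\Psi(N|_A,u|_A)$ and $M_2=\Psi(N|_B,u|_B)$.*

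### 2.4 Dihedral subgroups of a free product

Let $G=A*B$ with $A,B\ne1$, and let $T$ be its Bass–Serre tree. An *axis* is the translation axis of an element with no fixed point. Edge stabilizers are trivial, which gives the following standard facts.

* A nontrivial subgroup fixes at most one point of $T$. A subgroup fixes a vertex if some finite index subgroup does.
* The stabilizer $V_\ell$ of an axis $\ell$ acts faithfully on $\ell$, so it is infinite cyclic or infinite dihedral.
* A virtually cyclic subgroup with no fixed vertex preserves exactly one axis, namely that of a normal infinite cyclic subgroup. In particular, $V_\ell$ is self-normalizing.

The essential subgroups of $G$ are therefore the conjugates of the essential subgroups of $A$ and $B$, together with the dihedral groups $V_\ell$. Call the latter *crossing*. Nontrivial subgroups of $A$ can be conjugate to each other only by elements of $A$, and they are not conjugate into $B$. The same holds with $A$ and $B$ interchanged. Hence

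$$\mathcal N(G)=\mathcal N(A)\times\mathcal N(B),\qquad U_m(G)=U_m(A)\oplus U_m(B)\oplus U_m^\times,\tag{5}$$

where $U_m^\times$ consists of the functions supported on crossing subgroups. Write $U^\times=U^\times_{n+1}$.

By induction on the rank of $G$, every essential subgroup is self-normalizing. The group $D_\infty$ has trivial centre, and its outer automorphism group has order two and is generated by the switch. So $G\times\mathbb Z_2$ acts freely on $\Omega(G)$, with one orbit for each conjugacy class of essential subgroups. Thus $U_m(G)$ is a direct sum of UNil groups, one for each such class.

## 3. The connected sum is canonical

The following lemma is a marked version of the slide construction from 3-manifold topology.

**Lemma 1.** *The marked manifold $\#N$ does not depend on the basis of $G$.*

*Proof.* Any two bases differ, after reordering, by an automorphism of $G$. By the theorem of Fouxe-Rabinovitch (see [G]), $\mathrm{Aut}(G)$ is generated by permutations and automorphisms of the free factors, partial conjugations, and transvections of the $t_j$. Hence any two bases are connected by the following moves:

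1. reorder the basis, or invert some $t_j$;
2. replace $G_i$ by $gG_ig^{-1}$;
3. replace $t=t_j$ by $tg$.

In moves 2 and 3, $g$ lies in the subgroup $B$ generated by the other members of the basis. Let $M\in\mathcal M(B)$ be the sum of the other summands.

Move 1 does not change $\#N$. For move 2, equations (2) and (4) give

$$N_{G_i}\#M=w(g)(c_g)_*(N_{G_i}\#M)=N_{gG_ig^{-1}}\#\,w(g)(c_g)_*M=N_{gG_ig^{-1}}\#M.$$

For move 3, note that $M\#H_t$ is obtained from $M$ by deleting two discs and identifying their boundaries. Choose lifts $\Delta_0,\Delta_1\subset\widetilde M$ of these discs, and let $\widetilde M^\circ$ be the complement of the interiors of all their lifts. The marked universal cover of $M\#H_t$ is obtained from $G\times_B\widetilde M^\circ$, oriented using $w$, by equivariantly gluing $\partial\Delta_0$ to $t\,\partial\Delta_1$ with reversal of boundary orientation.

By the disc theorem, the result does not depend on the discs or their lifts. Since $t\,\partial\Delta_1=(tg)\,\partial(g^{-1}\Delta_1)$, the same marked manifold is $M\#H_{tg}$. ∎

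## 4. Marked maps split

The next lemma is what makes splitting obstructions into invariants of marked manifolds. In dimension three, splitting of homotopy equivalences was studied by Hendriks and Laudenbach [HL].

**Lemma 2.** *Let $G=A_1*A_2$ with $A_i\ne1$, and let $M_i,M_i'\in\mathcal M(A_i)$. Every marked map*

$$f:M'=M_1'\#M_2'\longrightarrow M=M_1\#M_2$$

*is homotopic to a connected sum $f_1\#f_2$ of marked maps $f_i:M_i'\to M_i$.*

*Proof.* Let $R_i\subset\widetilde M$ be the preferred copy of the punctured universal cover of $M_i$. It is $(n-2)$-connected and has stabilizer $A_i$. Let $S=R_1\cap R_2$, oriented as part of $\partial R_1$. Define $R_i'$ and $S'$ similarly. For obstruction theory, we replace $(R_i'/A_i,\partial)$ by a homotopy equivalent relative CW complex of dimension $n$.

*Step 1: the sphere.* There is an equivariant map $\widetilde M\to T$ for which $S$ is the transverse preimage of the midpoint of the base edge. So $[S]\in H_{n-1}(\widetilde M)$ is Poincaré dual to the pullback $\delta$ of the class in $H^1_G(T;\mathbb ZG)$ defined by that edge. Define $\delta'$ in the same way for $M'$.

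The action on $\widetilde M'$ is free and $T$ is contractible, so any two equivariant maps $\widetilde M'\to T$ are equivariantly homotopic. Thus $f^*\delta=\delta'$. Since $f$ has degree one,

$$f_*[S']=f_*(f^*\delta\cap[M'])=\delta\cap[M]=[S].$$

By the Hurewicz theorem and equivariant homotopy extension, we may assume that $f$ maps $S'$ onto $S$ by an orientation-preserving homeomorphism.

*Step 2: the $(n-1)$-skeleton.* Let $O_i$ be the closure of the side of $S$ that does not contain $R_i$. It is a connected manifold with boundary $S$. It is noncompact because both groups are nontrivial. The space $\widetilde M$ is obtained by attaching to $R_i$ the disjoint translates $gO_i$, for $g\in A_i$. By excision,

$$H_j(\widetilde M,R_i)\cong\mathbb ZA_i\otimes_{\mathbb Z}H_j(O_i,S).\tag{6}$$

The pair $(\widetilde M,R_i)$ is $(n-2)$-connected. By the relative Hurewicz theorem, $\pi_{n-1}(\widetilde M,R_i)$ is the induced module (6) with $j=n-1$.

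The only obstruction to deforming $f$ into $R_i$ on the $(n-1)$-skeleton of $R_i'$, equivariantly and relative to the boundary, lies in

$$H^{n-1}\big(R_i'/A_i,\partial;\ \mathbb ZA_i\otimes H_{n-1}(O_i,S)\big)\cong H_1\big(R_i';H_{n-1}(O_i,S)\big)=0.$$

Here we used Poincaré duality, Shapiro's lemma and the simple connectivity of $R_i'$. Carry out both deformations and extend them $G$-equivariantly.

*Step 3: the top cells.* Since $O_i$ is connected and noncompact, (6) vanishes for $j=n$. So $\pi_{n-1}(R_i)\to\pi_{n-1}(\widetilde M)$ is injective. The attaching maps of the $n$-cells of $R_i'$, composed with $f$, are null-homotopic in $\widetilde M$, and hence in $R_i$. We obtain an equivariant map $h$ that agrees with $f$ on the $(n-1)$-skeleton and satisfies $h(R_i')\subset R_i$.

The maps $f$ and $h$ are equivariantly homotopic if their difference class

$$d\in H^n(M';\pi_n\widetilde M)\cong\mathbb Z^w\otimes_{\mathbb ZG}\pi_n(\widetilde M)$$

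vanishes. By changing $h$ on the $n$-cells of $R_i'$, keeping their images in $R_i$, we can add to $d$ the image of any element of

$$H^n(R_i'/A_i,\partial;\pi_nR_i)\cong\mathbb Z^w\otimes_{\mathbb ZA_i}\pi_n(R_i).$$

It therefore suffices to show that $\pi_n(R_1)$ and $\pi_n(R_2)$ generate $\pi_n(\widetilde M)$ over $\mathbb ZG$.

Since $H_{n-2}(S)=0$, the Mayer–Vietoris sequence shows that the two groups $\pi_{n-1}(R_i)=H_{n-1}(R_i)$ generate $\pi_{n-1}(\widetilde M)$ over $\mathbb ZG$. Since $n-1\ge3$, Whitehead's exact sequence reads

$$\pi_{n-1}(\widetilde M)\otimes\mathbb Z_2\xrightarrow{\ \circ\eta\ }\pi_n(\widetilde M)\to H_n(\widetilde M)=0,$$

where $\eta$ is the suspended Hopf map. The required generation follows, so we can arrange that $d=0$.

Finally, cone off the boundary spheres in $h:R_i'\to R_i$. The resulting equivariant maps $f_i$ are orientation-preserving homeomorphisms over the open discs just added. So they have degree one, and $f\simeq f_1\#f_2$. ∎

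## 5. Surgery theory of a free product

Fix $G=A*B$ with $A,B\ne1$. Let $Q_m(A,B)$ be the $m$-th homotopy group of the total cofibre of the square of simple $L$-spectra associated to

$$\begin{matrix}1&\to&A\\ \downarrow&&\downarrow\\ B&\to&G.\end{matrix}$$

Let $q:L_m(G)\to Q_m(A,B)$ be the natural map. We use three known results.

**(K)** The inclusions induce an isomorphism $\mathrm{Wh}(A)\oplus\mathrm{Wh}(B)\cong\mathrm{Wh}(G)$. The same holds for $\widetilde K_0$ and the negative $K$-groups of the integral group rings (Stallings, Gersten, Waldhausen; see [Wa]).

**(C)** If $A$ and $B$ have order two, with generators $a$ and $b$, then $q\circ\iota_{a,b}$ is an isomorphism in every degree, for every $w$ (Cappell [C2]; see also [CDK, Theorem 6.5]).

**(F)** Let $\mathcal F$ be the family of subgroups of $G$ that are virtually cyclic or conjugate into $A$ or $B$. Then

$$H^G_*(E_{\mathcal F}G;\mathbf L^{\langle-\infty\rangle})\to H^G_*(\mathrm{pt};\mathbf L^{\langle-\infty\rangle})$$

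is an isomorphism.

Statement (F) is a case of Bartels's theorem [B]. The group $G$ is hyperbolic relative to $A$ and $B$, and $\mathcal F$ is closed under index two overgroups by Section 2.4. The theorem allows coefficients in additive categories, and hence any $w$.

The next computation follows the method of [LR] and [CDK].

**Proposition 3.** *For every $m$, the map $q\circ\iota:U^\times_m\to Q_m(A,B)$ is an isomorphism.*

*Proof.* By (K) and the Rothenberg sequences, the total cofibre is unchanged when the decoration $s$ is replaced by $\langle-\infty\rangle$. With these coefficients, the equivariant cell structure of $T$ identifies $Q_m(A,B)$ with the relative group $H^G_m(T\to\mathrm{pt})$.

Let $E$ be obtained from $T$ by attaching a cone along every axis. It is contractible. Consider a subgroup $H\ne1$.

* If $H$ fixes a vertex $v$, then every $H$-invariant axis contains $v$, because the projection of $v$ to that axis is fixed. So $E^H$ is a union of segments issuing from $v$, and is contractible.
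* If $H$ fixes no vertex, then $E^H$ is one cone point when $H$ is virtually cyclic, and is empty otherwise.

Thus $E$ is a model for $E_{\mathcal F}G$. By (F), excision and induction,

$$Q_m(A,B)\cong H^G_m(E,T)\cong\bigoplus_{[\ell]}H^{V_\ell}_m(\ell\to\mathrm{pt}),$$

where the sum runs over the orbits of axes.

If $V_\ell\cong\mathbb Z$, the summand vanishes by the Shaneson–Wall computation of $L_*(\mathbb Z[\mathbb Z],w)$ [W, §12B]. If $V_\ell=\langle a\rangle*\langle b\rangle$, then $\ell$ is a subdivision of the Bass–Serre tree of this free product. The summand is then $Q_m(\langle a\rangle,\langle b\rangle)$, which (C) identifies with the domain of $\iota_{a,b}$. By naturality, its inclusion into $Q_m(A,B)$ is $q\circ\iota_{a,b}$. These summands are indexed by the conjugacy classes of crossing subgroups, as are the summands of $U^\times_m$. ∎

The next proposition is Cappell's splitting theorem [C3], with his UNil group replaced by $U^\times$. We give a proof that includes $n=5$, using Ranicki's algebraic surgery theory [R, §§17–19 and Appendix A] in its simple, $w$-twisted form.

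In that theory, $\mathbb S_m(Y)$ is the $m$-th homotopy group of the cofibre of the assembly map from $H(Y;\mathbf L\langle1\rangle^w)$ to $\mathbf L^s(\mathbb Z\pi_1Y,w)$. We need the following properties.

* A simple Poincaré $n$-complex $Y$ has a total surgery obstruction $s(Y)\in\mathbb S_n(Y)$. It vanishes exactly when $Y$ is simple homotopy equivalent to a manifold.
* For a manifold $M$, the structure invariant is an $L_{n+1}$-equivariant bijection $s:\mathcal S(M)\to\mathbb S_{n+1}(M)$.
* Both invariants have relative versions. Consequently, the invariant of the boundary of a simple Poincaré pair $(Z,\partial Z)$ maps to zero in $\mathbb S_*(Z)$. So does the invariant of the boundary of a simple homotopy equivalence to a manifold pair $(Z,\partial Z)$.

**Proposition 4.** *Let $Y=Y_1\#Y_2$, where $Y_1$ and $Y_2$ are simple Poincaré $n$-complexes with fundamental groups $A$ and $B$.*

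1. *If $Y$ is simple homotopy equivalent to a manifold, then so are $Y_1$ and $Y_2$.*
2. *If $Y_1$ and $Y_2$ are manifolds, then the map*
$$\mathcal S(Y_1)\times\mathcal S(Y_2)\times U^\times\to\mathcal S(Y),\qquad(h_1,h_2,u)\mapsto\iota(u)\cdot(h_1\#h_2),$$
*is a bijection.*

*Proof.* Let $Z\simeq Y_1\vee Y_2$ be the cobordism from $Y_1\sqcup Y_2$ to $Y$ obtained by attaching a 1-handle.

Homology is excisive, so the total cofibre of $\mathbb S$ on the pushout square of the wedge has homotopy groups $Q_m(A,B)$. Also $\mathbb S_m(\mathrm{pt})=0$ for $m\ge1$. For $m\ge2$ we therefore have an exact sequence

$$\mathbb S_{m+1}(Z)\to Q_{m+1}(A,B)\to\mathbb S_m(Y_1)\oplus\mathbb S_m(Y_2)\to\mathbb S_m(Z)\to Q_m(A,B).$$

The composite $L_m(G)\to\mathbb S_m(Z)\to Q_m(A,B)$ is $q$. Proposition 3, in degrees $m$ and $m+1$, now gives

$$\mathbb S_m(Y_1)\oplus\mathbb S_m(Y_2)\oplus U^\times_m\xrightarrow{\ \cong\ }\mathbb S_m(Z).\tag{7}$$

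Up to homotopy, $Z$ is obtained from $Y$ by attaching one $n$-cell. Since $L_1(\mathbb Z)=0$ for the ring $\mathbb Z$, the group

$$H_m(Z,Y;\mathbf L\langle1\rangle^w)=\pi_{m-n}\mathbf L\langle1\rangle$$

vanishes for $m\le n+1$. The fundamental groups of $Y$ and $Z$ agree, so there is an exact sequence

$$H_m(Z,Y;\mathbf L\langle1\rangle^w)\to\mathbb S_m(Y)\to\mathbb S_m(Z)\to H_{m-1}(Z,Y;\mathbf L\langle1\rangle^w).$$

Hence $\mathbb S_m(Y)\cong\mathbb S_m(Z)$ for $m\le n+1$.

The cobordism $Z$ gives $s(Y)=s(Y_1)+s(Y_2)$ in $\mathbb S_n(Z)$. Together with (7), this proves part 1.

Likewise, $h_1\sqcup h_2$ and $h_1\#h_2$ together bound a simple homotopy equivalence to $Z$. So $s(h_1\#h_2)=s(h_1)+s(h_2)$ in $\mathbb S_{n+1}(Z)$. The map in part 2 is thereby identified with (7) for $m=n+1$. ∎

## 6. Proof of Theorem B

Part 2 follows from Lemma 1, equation (3) and the naturality of $\iota$.

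We prove part 1 by induction on the rank of $G$, which is additive under free products by Grushko's theorem. If $G$ is trivial or infinite cyclic, both sides are points. If $G$ is any other freely indecomposable group, then $U(G)=0$ and $\mathcal N(G)=\mathcal M(G)$. So assume that $G$ is freely decomposable.

For any nontrivial decomposition $G=A*B$, equations (3) and (5) and Lemma 1 give

$$\Psi(N,u)=\iota(u^\times)\cdot\big(\Psi(N|_A,u|_A)\ \#\ \Psi(N|_B,u|_B)\big),\tag{8}$$

where $u^\times$ is the component of $u$ in $U^\times$.

**Injectivity.** Fix such a decomposition. By (5), (8) and induction, it suffices to show that

$$\mathcal M(A)\times\mathcal M(B)\times U^\times\to\mathcal M(G),\qquad(M_1,M_2,v)\mapsto\iota(v)\cdot(M_1\#M_2),\tag{9}$$

is injective.

Suppose that $\iota(v)\cdot M=\iota(v')\cdot M'$, where $M=M_1\#M_2$ and $M'=M_1'\#M_2'$. Then the structure $\iota(v-v')\cdot[\mathrm{id}_M]$ is represented by a marked simple homotopy equivalence $f:M'\to M$. By Lemma 2, $f\simeq f_1\#f_2$ for marked maps $f_i$. The sum formula for Whitehead torsion and (K) show that both $f_i$ are simple.

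The triples $([f_1],[f_2],0)$ and $([\mathrm{id}],[\mathrm{id}],v-v')$ thus have the same image under the bijection of Proposition 4(2). So $v=v'$, and each $f_i$ is homotopic to a homeomorphism. Lifting the homotopies shows that $M_i'=M_i$ as marked manifolds.

**Surjectivity.** Let $X\in\mathcal M(G)$. We use [BBH, Theorem B]: a Poincaré $n$-complex with $(n-2)$-connected universal cover, whose fundamental group is a nontrivial free product, is homotopy equivalent to a nontrivial connected sum of two such complexes. Thus $X\simeq Y_1\#Y_2$. A simply connected summand would be a homotopy sphere, so the induced decomposition $G=A*B$ is nontrivial.

The $Y_i$ are finitely dominated. Their finiteness obstructions add up to that of $X$, so both vanish by (K). Again by (K), we can choose their finite models so that the equivalence $X\to Y_1\#Y_2$ is simple. The torsions of Poincaré duality of the $Y_i$ then add up to that of $X$, which is zero. So both $Y_i$ are simple Poincaré complexes.

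By Proposition 4(1), we may take the $Y_i$ to be manifolds. Mark them so that $X\to Y_1\#Y_2$ is a marked map. By Proposition 4(2),

$$X=\iota(v)\cdot(M_1\#M_2)$$

for some $v\in U^\times$, $M_1\in\mathcal M(A)$ and $M_2\in\mathcal M(B)$. By induction and (8), $X$ lies in the image of $\Psi$.

**Part 3.** We may assume that $A,B\ne1$. By (8) and the injectivity of (9), $\Psi(N,u)$ is a connected sum along $A*B$ exactly when $u^\times=0$. Its summands are then those displayed in (8). ∎

## 7. Proofs of the applications

### Proof of Theorem A

The map $\mathcal S(P^n)\to\mathcal M(\mathbb Z_2)$, for the character $\epsilon$, is a bijection. It is onto because the quotient of a homotopy sphere by a free involution is homotopy equivalent to $P^n$, and a reflection corrects the degree. It is injective because an equivariant degree one self-map of $S^n$ is equivariantly homotopic to the identity. So $\mathcal M(\mathbb Z_2)=I_n$, and orientation reversal acts by $-1$.

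The sign in (4) has no effect here: either $n$ is odd and $w=1$, or $n$ is even and $2I_n=0$. A system of pieces for $W_k$ is therefore a function from the $k$ conjugacy classes of involutions to $I_n$. Thus $\mathcal N(W_k)=I_n^k$, with the permutation action. The factors of $W_k$ are finite, so $U(W_k)=U_{n,k}$.

Every manifold homotopy equivalent to $\#_kP^n$ admits a marking by $(W_k,w)$. Conversely, $\Psi(N,u)\simeq\#N\simeq\#_kP^n$. Every automorphism of $W_k$ preserves $w$. The classification now follows from Theorem B by passing to orbits.

Finally, the connected sums of $k$ homotopy projective spaces are exactly the manifolds $\#N=\Psi(N,0)$. ∎

### Proof of Theorem C

A manifold in $\mathcal C_n$ is a sphere exactly when it is simply connected. Prime decompositions therefore exist, by Grushko's theorem.

Suppose that $X=X_1\#\cdots\#X_p=X_1'\#\cdots\#X_q'$ are two prime decompositions. Choose markings so that these are equalities in $\mathcal M(G)$, using the given orientations in the oriented case. We obtain

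$$G=K_1*\dots*K_p=K_1'*\dots*K_q'.$$

Write $X=\Psi(N,u)$. By repeated use of Theorem B(3),

$$X_i=\Psi(N|_{K_i},u|_{K_i}),\qquad X_j'=\Psi(N|_{K_j'},u|_{K_j'}).$$

Moreover, every subgroup in the support of $u$ is conjugate into some $K_j'$.

Let $K_i$ act on the Bass–Serre tree of the second decomposition. By Kurosh's theorem, $K_i$ is the free product of a free group and representatives of the conjugacy classes of its nontrivial vertex stabilizers. Every subgroup in the support of $u|_{K_i}$ fixes a vertex, so it is conjugate in $K_i$ into one of these representatives. Since $X_i$ is prime, Theorem B(3) leaves only two possibilities: $K_i\cong\mathbb Z$, or $K_i$ is conjugate into some $K_j'$.

Suppose that $K_i\not\cong\mathbb Z$, so that $K_i\subset gK_j'g^{-1}$ for some $g$ and $j$. Then $K_j'\not\cong\mathbb Z$, and by symmetry $K_j'\subset hK_eh^{-1}$ for some $h$ and $e$. The inclusion $K_i\subset ghK_e(gh)^{-1}$ forces $e=i$ and $gh\in K_i$. Hence $K_i=gK_j'g^{-1}$.

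This matches bijectively the summands whose groups are not infinite cyclic. For matched summands, (1), (4) and Theorem B(2) give

$$X_i=w(g)(c_g)_*X_j'.$$

So they are homeomorphic, and the homeomorphism preserves orientation if $X$ is oriented.

The remaining summands are sphere bundles over $S^1$, and are copies of $S^1\times S^{n-1}$ in the oriented case. In either decomposition, their number is the rank of the free group obtained from $G$ by killing the matched subgroups. ∎

### Proof of Corollary D

The set

$$\Lambda=\{x\in E_n\setminus\{0\}:\ \mathrm{sw}\,x=x=-x\}$$

is infinite. For $n\equiv1$ it contains every nonzero element, and for $n\equiv0$ it contains every $(0,q)$ with $q\ne0$.

Let $c$ be a colouring by $\Lambda$ of the edges of the complete graph on $\{1,\dots,k\}$. The subgroups $D_{ij}=\langle a_i,a_j\rangle$ are essential and pairwise non-conjugate. Let $u_c$ be the function supported on their conjugates with $u_c(a_i,a_j)=c(ij)$. Put $X_c=\Psi(0,u_c)$.

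*The manifold $X_c$ is prime.* Suppose that every $D_{ij}$ fixes a vertex in the tree of a decomposition $W_k=A*B$. Each $a_i$ fixes exactly one vertex, so all the $a_i$ fix the same vertex. The decomposition is therefore trivial. Theorem B(3) shows that $X_c$ is prime.

*Automorphisms preserving the support.* Suppose that $\alpha\in\mathrm{Aut}(W_k)$ permutes the conjugacy classes of the $D_{ij}$. Consider the Bass–Serre tree of the star of groups with trivial central group and leaves $\langle a_i\rangle$.

For $i\ne j$, the pair $(\alpha a_i,\alpha a_j)$ is conjugate to a pair of standard generators, by Section 2.4. So the vertices fixed by the $\alpha a_i$ are pairwise at distance two. In a tree, such vertices have a common neighbour. This neighbour is a translate of the central vertex by some $g$. Hence $\alpha a_i=ga_{\sigma(i)}g^{-1}$ for a permutation $\sigma$.

By Theorem B, the homeomorphisms $X_c\to X_{c'}$ induce exactly the outer automorphisms given by permutations carrying $c$ to $c'$. In particular, the image of $\mathrm{Homeo}(X_c)$ in $\mathrm{Out}(W_k)$ is the symmetry group of $c$.

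For $k\ge3$, injective colourings have no nontrivial symmetry, and there are infinitely many up to permutation. By Frucht's theorem [F], every finite group is the automorphism group of a finite graph, which we may take to have at least three vertices. Colouring its edges and non-edges with two different elements of $\Lambda$ realizes that group. ∎

## 8. Comparison with the case of two summands

For $k=2$, evaluation at $(a_1,a_2)$ identifies $U_{n,2}$ with $E_n$. Theorem A gives the quotient of $I_n\times I_n\times E_n$ by the relations

$$(z_1,z_2,\vartheta)\sim(z_2,z_1,\mathrm{sw}\,\vartheta),\qquad(z_1,z_2,\vartheta)\sim(-z_1,-z_2,-\vartheta).$$

For $4\nmid n$, this agrees with [BDK, Theorem 2]. For $4\mid n$, the arXiv version of that theorem gives the product of the set of unordered pairs from $I_n$ with $E_n/\mathrm{sw}$. Two changes are needed.

First, the switch acts simultaneously on the pair and on $\vartheta$, as the proof in [BDK] itself shows.

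Second, $\vartheta$ and $-\vartheta$ give homeomorphic manifolds. The reflection of $P^n\#P^n$ in $P^{n-1}\#P^{n-1}$ is stated in [BDK] to be isotopic to the identity for even $n$. However, it acts by $-1$ on $\pi_{n-1}\cong\mathbb Z$, on which $\pi_1$ acts trivially, so it is not homotopic to the identity. By (3), it negates $\vartheta$.

Both changes have an effect: for $\vartheta=(t,0)$, the four elements $\pm\vartheta$ and $\pm\mathrm{sw}\,\vartheta$ are distinct. The computation of $\mathrm{sw}$ in [BDK], which we have used, is unaffected.
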